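\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notation}
\newcommand{\N}{\mathbb{N}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{The limits of partial unconditionality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine all hereditary forms of partial unconditionality that every
normalized weakly null sequence attains on a subsequence: the
Maurey--Rosenthal configuration is the only obstruction. For projections
onto the members of an arbitrary family of finite sets we compute the best
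constant, which is an integer whenever it is finite. For hereditary
spreading families, a new reflexive space shows that arbitrary basic
sequences attain no more forms of unconditionality than subsequences do.
\end{abstract}
\maketitle

\section{Introduction} \label{S:1}

A normalized weakly null sequence need not have an unconditional
subsequence, by Maurey and Rosenthal \cite{mr}, and a Banach space need not
contain an unconditional basic sequence, by Gowers and Maurey \cite{gm}.
Some unconditionality, however, is always present. The classical instances
are Elton's near unconditionality \cite{e}, Schreier unconditionality
\cite{mr}, \cite{o}, and convex unconditionality \cite{amt}. Argyros and
Gasparis \cite{ag} treated these by a common method and extended them along
the Schreier hierarchy \((S_\xi)_{\xi<\omega_1}\) of \cite{aa}. Further
instances were found by Dilworth, Odell, Schlumprecht and Zs\'ak
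\cite{dosz}, and by Causey and Dilworth \cite{cd}. Recently Zhu \cite{z}
proved that Elton's constants have supremum \(2\), and that every normalized
weakly null sequence has a quasi-greedy subsequence.

Each of these theorems concerns one particular class of projections. The
general problem was formulated in the introduction of \cite{dosz}. Which
classes of coordinate projections can be made uniformly bounded on a
subsequence of every weakly null sequence? Which can be made uniformly
bounded on some basic sequence in every Banach space? We answer the first
question for all hereditary classes, and the second for all hereditary
spreading families of sets.

Banach spaces are real and infinite dimensional. We write \(c_{00}\) for the
finitely supported sequences, \((e_i)\) for the unit vectors, and \([M]\)
for the set of infinite subsets of \(M\). The relation \(F<G\) means that
every element of \(F\) is smaller than every element of \(G\). Recall that
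\(S_1\) consists of \(\emptyset\) and the sets \(F\) with \(|F|\le\min F\).

\begin{Def}
A {\em pair} is a couple \((a,E)\) with \(a\in c_{00}\) and
\(E\subset\supp a\). Let \(\FF\) be a non-empty family of pairs.
\begin{enumerate}
\item \(\FF\) is {\em hereditary} if \((a\one_G,E\cap G)\in\FF\) whenever
\((a,E)\in\FF\) and \(G\subset\N\).
\item A basic sequence \((x_i)\) is {\em \(\FF\) unconditional} with
constant \(C\) if
\[
\biggl\|\sum_{i\in E}a_ix_i\biggr\|\le C\biggl\|\sum_i a_ix_i\biggr\|
\quad\text{for all }(a,E)\in\FF .
\]
\item \(K(\FF)\in[0,\infty]\) is the infimum of those \(C\) for which every
normalized weakly null sequence has such a subsequence.
\end{enumerate}
A non-empty family \(\GG\) of finite subsets of \(\N\) is identified with
the hereditary family of pairs
\(\{(a,E\cap\supp a): a\in c_{00},\ E\in\GG\}\).
\end{Def}

The vectors in the Maurey--Rosenthal example consist of successive blocks,
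which are alternately kept and discarded. Each block is very flat, and has
very large \(\ell_1\) norm, compared with what precedes it. The next
definition isolates this shape. It does not refer to any Banach space.

\begin{Def} \label{D:chain}
Let \(\varphi\colon\N\to\N\). A {\em \(\varphi\)-chain} of length \(m\) in
the pair \((a,E)\) is a sequence \(F_1=\{i\}<F_2<\dots<F_m\) of subsets of
\(\supp a\) such that
\begin{enumerate}
\item \(F_j\subset E\) if \(m-j\) is even, and \(F_j\cap E=\emptyset\) if
\(m-j\) is odd;
\item for \(2\le j\le m\) and \(t=\max F_{j-1}\),
\[
\max_{l\in F_j}|a_l|\le\frac{|a_i|}{\varphi(t)}
\qquad\text{and}\qquad
\sum_{l\in F_j}|a_l|\ge|a_i|\,\varphi(t).
\]
\end{enumerate}
Let \(m_\varphi(a,E)\) be the greatest length of such a chain, or \(0\) if
there is none. The {\em chain index} of \(\FF\) is
\[
m(\FF)=\inf_\varphi\ \sup_{(a,E)\in\FF}m_\varphi(a,E).
\]
\end{Def}

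Our first result is a single inequality which bounds every projection of
every vector.

\begin{Thm} \label{T:1}
Let \(\varphi\colon\N\to\N\) and \(\epsilon>0\). Every normalized weakly
null sequence has a basic subsequence \((y_i)\) such that, for every pair
\((a,E)\),
\[
\biggl\|\sum_{i\in E}a_iy_i\biggr\|\le
(1+\epsilon)\bigl(m_\varphi(a,E)+4\bigr)\biggl\|\sum_i a_iy_i\biggr\| .
\]
\end{Thm}

The main result of the paper says that, apart from the additive constant,
this inequality is optimal for every hereditary family.

\begin{Thm} \label{T:2}
Let \(\FF\) be a hereditary family of pairs.
\begin{enumerate}
\item Every normalized weakly null sequence has an \(\FF\) unconditional
subsequence if and only if \(m(\FF)<\infty\).
\item \(m(\FF)\le K(\FF)\le m(\FF)+4\).
\item \(K(\GG)=m(\GG)\) for every non-empty family \(\GG\) of finite sets.
\end{enumerate}
\end{Thm}

For example, let \(\FF\) consist of the pairs in which no discarded
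coefficient exceeds a kept one in modulus. For \(\varphi(t)=t+1\), the
numbers \(\max_{l\in F_j}|a_l|\) strictly decrease along a chain, so
\(m(\FF)=1\). Here \(K(\FF)=2\) by \cite{z}. Thus some additive term is
necessary in (2).

A family \(\GG\) of finite sets is {\em hereditary and spreading} if it is
closed under taking subsets, and under replacing \(\{i_1<\dots<i_r\}\) by
\(\{j_1<\dots<j_r\}\) whenever \(i_l\le j_l\) for all \(l\). For such a
family set \(\GG^{[0]}=\GG\) and
\[
\GG^{[j+1]}=\bigl\{F:\ \text{for every } n \text{ there is } G>F
\text{ with } |G|=n,\ F\cup G\in\GG^{[j]}\bigr\}.
\]
These families decrease, and they are hereditary and spreading. Put
\[
k(\GG)=\sup\{j:\emptyset\in\GG^{[j]}\}.
\]
If \(\GG\) is compact, \(\GG^{[j]}\) is its Cantor--Bendixson derivative of
order \(\omega j\). So \(k(\GG)<\infty\) means that \(\GG\) is compact, of
index less than \(\omega^2\).

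\begin{Cor} \label{C:1}
Let \(\GG\) be hereditary and spreading, and let \(k=k(\GG)\). If
\(k=\infty\), then \(K(\GG)=\infty\). Otherwise \(K(\GG)=2k\) when
\(\GG^{[k]}=\{\emptyset\}\), and \(K(\GG)=2k+1\) when
\(\GG^{[k]}\ne\{\emptyset\}\).
\end{Cor}

In particular, the best constant for unions of \(k\) successive Schreier
sets is \(2k\). The case \(k=1\) is the constant \(2\) of Schreier
unconditionality. We next answer the second question.

\begin{Thm} \label{T:3}
There is a reflexive Banach space \(\XX\) such that the following are
equivalent for every hereditary and spreading family \(\GG\):
\begin{enumerate}
\item Every normalized weakly null sequence has a \(\GG\) unconditional
subsequence.
\item Every Banach space contains a \(\GG\) unconditional basic sequence.
\item \(\XX\) contains a \(\GG\) unconditional basic sequence.
\item \(k(\GG)<\infty\).
\end{enumerate}
\end{Thm}

Thus \(\XX\) has no \(S_2\) unconditional basic sequence. The next
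consequence of Theorem \ref{T:1} restricts the spaces with this property.
Recall that \((x_i)\) is an \(\ell_1^\xi\) spreading model if
\(\|\sum_{i\in F}a_ix_i\|\ge c\sum_{i\in F}|a_i|\) for some \(c>0\), all
\(F\in S_\xi\) and all scalars. Argyros and Gasparis \cite{ag} proved that a
weakly null sequence of this kind has an \(S_\xi\) unconditional
subsequence. One can go one ordinal further.

\begin{Cor} \label{C:2}
Every normalized weakly null \(\ell_1^\xi\) spreading model has a
subsequence which is \(S_{\xi+1}\) unconditional with constant \(7\).
\end{Cor}

It is stated without proof in \cite{dosz} that the Gowers--Maurey space has
no \(S_2\) unconditional basic sequence. We do not use this statement, and
it appears to conflict with Corollary \ref{C:2}. Indeed, according to
\cite{bs} the dual of that reflexive space has a \(c_0\) spreading model, so
the space itself has an \(\ell_1\) spreading model.

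Section \ref{S:2} contains the upper estimates. We start from estimates in
which an initial segment is kept together with a set of later coordinates.
These rest on \cite{cd} and \cite{z}. The new step is to read them as the
capacity constraints of a flow, whose paths are the chains of Definition
\ref{D:chain}. Zhu's results are needed for Theorem \ref{T:1}, but not for
Theorem \ref{T:2}(3), Corollary \ref{C:1} or Theorem \ref{T:3}. Section
\ref{S:3} obtains the lower estimates by adapting the coding of \cite{mr}.
Section \ref{S:4} constructs \(\XX\). It combines the special functionals of
\cite{gm} with two devices of Odell and Schlumprecht \cite{os}: summing
seminorms in \(\ell_q\), and constraining the functionals which may be
added. The second device was developed by Argyros and Motakis \cite{am}.

\section{Chains and coordinate projections} \label{S:2}

This section is devoted to Theorem \ref{T:1} and its sharper form for
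families of sets. We first state the results that we quote.

\begin{Thm}[{\cite[Theorem 1(i)]{cd}}] \label{T:cd}
Let \(\eta>0\) and let \((q_t)_{t\ge0}\) be positive integers. Every
normalized weakly null sequence has a subsequence \((y_i)\) such that
\[
\biggl\|\sum_{i\le t}a_iy_i+\sum_{i\in B}a_iy_i\biggr\|
\le(1+\eta)\biggl\|\sum_i a_iy_i\biggr\|
\]
for all \(a\in c_{00}\), \(t\ge0\) and \(B\subset(t,\infty)\) with
\(|B|\le q_t\).
\end{Thm}

A {\em front} on \(N\in[\N]\) is a family \(\mathcal P\) of non-empty finite
subsets of \(N\) such that each \(L\in[N]\) has exactly one initial segment
in \(\mathcal P\). We write \(\mathcal P[M]\) for the members contained in
\(M\). By Nash-Williams' theorem \cite{nw}, every finite colouring of
\(\mathcal P\) is constant on \(\mathcal P[M]\) for some \(M\in[N]\).

\begin{Thm}[{\cite[Lemmas 2.1 and 3.4(i), Proposition 3.5]{z}}] \label{T:z}
Let \((x_i)\) be a normalized weakly null sequence in \(X\), let
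\(\mathcal P\) be a front on \(N\), and let \(\eta>0\), \(0<\delta\le1\).
\begin{enumerate}
\item Given \(f_p\in B_{X^*}\), \(p\in\mathcal P\), there is \(M\in[N]\)
such that \(\sum_{i\in M\setminus p}|f_p(x_i)|\le\eta\) for all
\(p\in\mathcal P[M]\).
\item Let labels \(\lambda_i^p\), \(i\in p\in\mathcal P\), be taken from a
finite set. There are \(M\in[N]\) and \(h\in\N\) with the following
property. For all \(B\subset p\in\mathcal P[M]\) there are \(D\subset B\)
with \(|D|\le h\), and \(s\in\mathcal P\), such that
\(p\cap s=B\setminus D\) and \(\lambda_i^p=\lambda_i^s\) on \(p\cap s\).
\item There is a basic subsequence \((y_i)\) such that
\(|\sum_{i\in B}a_if(y_i)|\le2+\eta\) whenever \(a\in c_{00}\),
\(\|\sum_i a_iy_i\|\le1\), \(f\in B_{X^*}\), and either \(|a_i|\ge\delta\)
for all \(i\in B\), or \(|f(y_i)|\ge\delta\) for all \(i\in B\).
\end{enumerate}
\end{Thm}

Part (1) goes back to \cite{dosz}. The following finite lemma is the source
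of the sharp constants.

\begin{Lem} \label{L:flow}
Let \(\nu_1,\dots,\nu_n\) be real numbers and \(E,Z\subset\{1,\dots,n\}\).
For \(i\notin Z\) let an integer \(0\le s(i)<i\) be given, and put
\(A_t=\{i\notin Z: s(i)\le t<i\}\). Assume that
\begin{equation} \label{E:cap}
\biggl|\sum_{i\le t}\nu_i+\sum_{i\in B}\nu_i\biggr|\le1
\quad\text{for all } 0\le t\le n \text{ and } B\subset A_t .
\end{equation}
Let \(m\ge0\) be the greatest length of a sequence \(i_1<\dots<i_m\) outside
\(Z\) such that \(s(i_{j+1})\ge i_j\) for \(j<m\), and \(i_j\in E\) exactly
when \(m-j\) is even. Then
\[
\sum_{i\in E}\nu_i\le m+\sum_{i\in Z}|\nu_i| .
\]
\end{Lem}

\begin{proof}
For \(i\in Z\) put \(s(i)=i-1\) and add \(i\) to \(A_{i-1}\). Then
\eqref{E:cap} still holds, since for \(t+1\in B\) it is the hypothesis at
time \(t+1\), applied to \(B\setminus\{t+1\}\).

Let \(\Omega\) be the union of two disjoint intervals \(\Omega^+\) and
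\(\Omega^-\) of length one. We run a process in which each point of
\(\Omega\) has a sign, and is either free or reserved. Initially all points
are free, and those of \(\Omega^\pm\) have sign \(\pm\). Step \(t\), for
\(t=0,\dots,n\), has two parts.
\begin{enumerate}
\item[(a)] If \(t\ge1\), the points reserved for \(t\) become free and
change sign.
\item[(b)] For each \(i\) with \(s(i)=t\), in turn, we reserve for \(i\) a
set \(\Omega_i\) of measure \(|\nu_i|\), consisting of free points whose
sign is that of \(\nu_i\).
\end{enumerate}
To see that (b) is possible, note that after (a) the positive points have
measure \(1-\sum_{i\le t}\nu_i\). The old and new reservations of positive
points require measure \(\sum_{i\in A_t}\nu_i^+\) in total, which is no
larger, by \eqref{E:cap}. Likewise the negative points have measure
\(1+\sum_{i\le t}\nu_i\ge\sum_{i\in A_t}\nu_i^-\).

For \(\omega\in\Omega\), call \(\{i:\omega\in\Omega_i\}\) the path of
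\(\omega\). The signs of the \(\nu_i\) alternate along the path, beginning
with the initial sign of \(\omega\). Moreover \(s(i')\ge i\) whenever
\(i<i'\) belong to the path. Let \(g(\omega)\) be the sum of the signs of
the \(\nu_i\) over the members of the path in \(E\). Let \(z(\omega)\) be
the number of members of the path in \(Z\). Then
\[
\int_\Omega g=\sum_{i\in E}\nu_i,\qquad
\int_\Omega z=\sum_{i\in Z}|\nu_i| .
\]

Divide the path into consecutive groups of two indices, with possibly a
single index at the end. Each group contributes at most \(1\) to
\(g(\omega)\). So \(g(\omega)\le z(\omega)+r\), where \(r\) is the number of
groups which contribute \(1\) and miss \(Z\).

If \(\omega\in\Omega^+\), each of these groups has its first index in \(E\),
and its second index, if any, outside \(E\). Concatenating them gives
\(2r-1\le m\). If \(\omega\in\Omega^-\), each has its first index outside
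\(E\) and a second index in \(E\), so \(2r\le m\). Integration completes the
proof, since \(\lfloor(m+1)/2\rfloor+\lfloor m/2\rfloor=m\).
\end{proof}

\begin{remark} \label{R:sets}
For a family \(\GG\) of sets, \(m(\GG)\) can be computed without
coefficients. One uses sequences \(\{i\}=F_1<\dots<F_m\) which satisfy
condition (1) of Definition \ref{D:chain} for some \(E\in\GG\), and
\begin{equation} \label{E:size}
|F_j|\ge\varphi(\max F_{j-1}),\qquad 2\le j\le m .
\end{equation}
Indeed, condition (2) implies \eqref{E:size}. Conversely, if \eqref{E:size}
holds for \(\varphi^2\), we obtain a \(\varphi\)-chain by taking \(a_i=1\)
and \(a_l=1/\varphi(\max F_{j-1})\) on \(F_j\).
\end{remark}

\begin{Prop} \label{P:sets}
\(K(\GG)\le m(\GG)\) for every non-empty family \(\GG\) of finite sets.
\end{Prop}

\begin{proof}
Suppose \(m(\GG)<\infty\). Choose an increasing \(\varphi\) for which the
sequences of Remark \ref{R:sets} have length at most \(m(\GG)\). Let
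\((y_i)\) be given by Theorem \ref{T:cd} with \(q_t=2\varphi(t+1)\). Let
\(\|\sum_{i\le n}a_iy_i\|\le1\), \(f\in B_{X^*}\) and \(E\in\GG\). Put
\(\nu_i=a_if(y_i)/(1+\eta)\) and \(Z=\emptyset\).

Say that two integers are on the same side if both or neither belong to
\(E\). Let \(s(i)\) be the least \(t\ge0\) such that \((t,i]\) contains at
most \(\varphi(t+1)\) integers on the same side as \(i\). This property
holds for all \(t\in[s(i),i-1]\). Considering the largest element of \(A_t\)
on each side, we get \(|A_t|\le q_t\). So \eqref{E:cap} holds.

If \(s(i')\ge i\), then \((i,i']\) contains at least \(\varphi(i)\) integers
on the same side as \(i'\), and the largest of them is \(i'\). Hence the
number \(m\) in Lemma \ref{L:flow} is at most \(m(\GG)\). Therefore
\(f(\sum_{i\in E}a_iy_i)\le(1+\eta)m(\GG)\).
\end{proof}

For Theorem \ref{T:1} we need \eqref{E:cap} for sets of unbounded
cardinality. The next lemma adapts the proof of \cite[Proposition 3.5]{z} so
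that an initial segment is retained.

\begin{Lem} \label{L:keep}
Let \((x_i)\) be a normalized weakly null sequence in \(X\), let
\(V\subset2B_X\) be compact, \(R\ge1\), \(0<\eta<1\) and \(N\in[\N]\). There
is \(M\in[N]\) with the following property. Let \(v\in V\) and
\(f\in B_{X^*}\), and let \(a\in c_{00}\) be supported by \(M\), with
\(\|a\|_\infty\le3\) and \(\|v+\sum_i a_ix_i\|\le1\). Let
\(B\subset\supp a\) satisfy
\[
\text{\rm(i)}\ \ |a_i|\ge1/R \text{ for all } i\in B,\qquad\text{or}\qquad
\text{\rm(ii)}\ \ \sum_{i\in B}|a_i|\le R .
\]
Then \(f(v)+\sum_{i\in B\setminus D}a_if(x_i)\le1+\eta\) for some
\(D\subset B\) with \(D\in S_1\).
\end{Lem}

\begin{proof}
Suppose not. The shortest initial segments of members of \([N]\) which
support a counterexample form a front \(\mathcal P\). For
\(p\in\mathcal P\) fix a counterexample \((v_p,f_p,a^p,B_p)\) with
\(\supp a^p\subset p\). We may assume that \(a_i^pf_p(x_i)\ge0\) on \(B_p\),
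since deleting the other elements of \(B_p\) leaves a counterexample.

Put \(\theta=\eta/8\). By Nash-Williams' theorem and Theorem \ref{T:z}(1),
we may shrink \(N\) so that, for all \(p,s\in\mathcal P[N]\),
\[
\|v_p-v_s\|\le\theta,\qquad |f_p(v_p)-f_s(v_s)|\le\theta,\qquad
\sum_{i\in N\setminus p}|f_p(x_i)|\le\theta .
\]
Partition \([-3,3]\times[-1,1]\) into finitely many cells of diameter at
most \(\theta/R\). Label \(i\in p\) by the cell containing
\((a_i^p,f_p(x_i))\). Apply Theorem \ref{T:z}(2) to \(\mathcal P[N]\), and
take \(p\in\mathcal P[M]\) with \(\min p\ge h\). We obtain \(D\subset B_p\)
in \(S_1\) and \(s\in\mathcal P[N]\), such that \(p\cap s=B_p\setminus D\)
and the labels agree there. Put \(W=\sum_{i\in p\cap s}a_i^pf_p(x_i)\).

If \(B_p\) satisfies (i), then
\[
1\ge f_p\Bigl(v_s+\sum_{i\in s}a_i^sx_i\Bigr)
\ge f_p(v_p)-\theta+(1-\theta)W-3\theta .
\]
This gives \(W\le4\), and then \(f_p(v_p)+W\le1+8\theta\). If \(B_p\)
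satisfies (ii), then
\[
1\ge f_s\Bigl(v_p+\sum_{i\in p}a_i^px_i\Bigr)
\ge f_p(v_p)-2\theta+W-\theta-3\theta .
\]
In both cases \(f_p(v_p)+W\le1+\eta\), a contradiction.
\end{proof}

The exceptional set \(D\) depends on the initial segment. We now show that
all these exceptions can be paid for at once.

\begin{Prop} \label{P:keep}
Let \(\eta>0\) and \(R_t\ge1\), \(t\ge0\). Every normalized weakly null
sequence in \(X\) has a basic subsequence \((y_i)\) with the following
property. If \(a\in c_{00}\), \(\|\sum_i a_iy_i\|\le1\) and
\(f\in B_{X^*}\), then \(\|a\|_\infty\le3\), and there is a set \(Z\) with
\(\sum_{i\in Z}|a_if(y_i)|\le4+2\eta\) such that
\[
\biggl|\sum_{i\le t}a_if(y_i)+\sum_{i\in B}a_if(y_i)\biggr|\le1+4\eta
\]
whenever \(t\ge0\), \(B\subset(t,\infty)\setminus Z\), and
\begin{equation} \label{E:small}
\sum\bigl\{|a_i|: i\in B,\ |a_i|\le1/R_t\bigr\}\le R_t .
\end{equation}
\end{Prop}

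\begin{proof}
We may assume \(\eta<1\). By Theorem \ref{T:cd} with \(q_t=t+1\), we may
assume that the given sequence \((x_i)\) has basis constant at most \(2\)
and is \(S_1\) unconditional with constant \(3\). This gives
\(\|a\|_\infty\le3\).

We use standard facts on spreading models \cite{bl}. We may assume that
\((x_i)\) generates a suppression \(1\)-unconditional spreading model
\((s_i)\), and that on sets in \(S_1\) the two norms agree within a factor
of \(2\). Put \(\gamma_n=\|s_1+\dots+s_n\|\). Then \(\gamma_n/n\to0\) unless
\((s_i)\) is equivalent to the basis of \(\ell_1\), and
\(\gamma_n\to\infty\) unless it is equivalent to the basis of \(c_0\). Every
set of \(2n\) integers contains a member of \(S_1\) of size \(n\). This
yields the following two facts.
\begin{enumerate}
\item[(a)] If \((s_i)\) is not equivalent to the basis of \(\ell_1\), then
for every \(\tau>0\) the size of \(\{i:|f(x_i)|\ge\tau\}\) is bounded by
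some \(N(\tau)\ge1\), uniformly in \(f\in B_{X^*}\). Indeed, \(2n\) such
indices give \(n\tau\le4\gamma_n\).
\item[(b)] If \((s_i)\) is not equivalent to the basis of \(c_0\), then for
every \(\tau>0\) the size of \(\{i:|a_i|\ge\tau\}\) is bounded, uniformly
over \(\|\sum_i a_ix_i\|\le1\). Indeed, \(2n\) such indices give
\(\tau\gamma_n\le12\).
\end{enumerate}
Both facts pass to subsequences. In the situation of (a), put
\(N_t=N(\eta/R_t)\) and \(R_t'=\max\{R_t,N_t/\eta\}\). If \(B\) satisfies
\eqref{E:small}, the indices \(i\in B\) with \(|a_i|<1/R_t'\) contribute at
most \((\eta/R_t)R_t+N_t/R_t'\le2\eta\) to the sum under consideration. So
at a cost of \(2\eta\) we may then assume that \(|a_i|\ge1/R_t'\) on \(B\).

{\em Case 1: \((s_i)\) is equivalent to neither basis.} After the reduction
just made, (b) bounds \(|B|\) by a number \(q_t\). Apply Theorem \ref{T:cd},
and take \(Z=\emptyset\).

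{\em Case 2: \((s_i)\) is equivalent to the basis of \(c_0\).} There is
\(C\ge1\) with \(\|\sum_{i\in D}a_ix_i\|\le C\max_{i\in D}|a_i|\) for
\(D\in S_1\). Pass to the subsequence of Theorem \ref{T:z}(3) with
\(\delta=\eta/C\). Now choose \(M_0\supset M_1\supset\cdots\) and
\(y_i=x_{n_i}\) inductively. Given \(n_1<\dots<n_t\), let
\(M_t\subset M_{t-1}\) lie beyond \(n_t\) and satisfy Lemma \ref{L:keep}
with \(R=R_t'\) and
\[
V=\{v\in\operatorname{span}(y_1,\dots,y_t):\|v\|\le2\}.
\]
Put \(n_{t+1}=\min M_t\). Take \(Z=\{i:|a_i|\ge\delta\}\). Splitting \(Z\)
according to the sign of \(a_if(y_i)\) gives the bound \(4+2\eta\). Apply
Lemma \ref{L:keep}(i) to \(f\) and to \(-f\). As \(B\) misses \(Z\), the
exceptional set \(D\) contributes at most \(C\delta=\eta\). The total is at
most \(1+4\eta\).

{\em Case 3: \((s_i)\) is equivalent to the basis of \(\ell_1\).} There is
\(C\ge1\) with \(\sum_{i\in D}|a_i|\le C\) whenever \(D\in S_1\) and
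\(\|\sum_i a_ix_i\|\le1\). By (b) and \eqref{E:small},
\(\sum_{i\in B}|a_i|\) is bounded by a number \(R_t''\ge1\). Repeat the
construction of Case 2 with \(R=R_t''\). Take
\(Z=\{i\in\supp a:|f(y_i)|\ge\delta\}\) and use Lemma \ref{L:keep}(ii).
Again \(D\) contributes at most \(C\delta=\eta\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:1}]
We may assume that \(\varphi\) is increasing and \(\epsilon<1\). Put
\[
\eta=\epsilon/4,\qquad \psi(t)=2^t\varphi(t)/\eta,\qquad
R_t=2\psi(t+1)+2 .
\]
Let \((y_i)\) be given by Proposition \ref{P:keep}. Let
\(\|\sum_{i\le n}a_iy_i\|=1\) and \(f\in B_{X^*}\). Enlarge the set \(Z\) of
that proposition by all \(i\le n\) with \(|a_i|<\eta2^{-i}\). Then
\(\sum_{i\in Z}|a_if(y_i)|\le4+3\eta\). Put \(\nu_i=a_if(y_i)/(1+4\eta)\).

For \(t<i\), let \(H(t,i)\) be the set of those \(l\in(t,i]\) which are on
the same side as \(i\) with respect to \(E\), and which satisfy
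\(0<|a_l|\le1/\psi(t+1)\). For \(i\notin Z\), let \(s(i)\) be the least
\(t\ge0\) such that
\[
|a_i|>1/\psi(t+1)\qquad\text{or}\qquad
\sum_{l\in H(t,i)}|a_l|\le\psi(t+1)+1 .
\]
This property holds for \(t=i-1\), and it persists as \(t\) increases up to
\(i-1\). On each side, consider the largest \(i\in A_t\) with
\(|a_i|\le1/\psi(t+1)\). We see that every \(B\subset A_t\) satisfies
\eqref{E:small}. Thus \eqref{E:cap} holds.

Let \(i_1<\dots<i_m\) be as in Lemma \ref{L:flow}. Put \(F_1=\{i_1\}\) and
\(F_{j+1}=H(i_j-1,i_{j+1})\). This set does not contain \(i_j\), which lies
on the other side. Since \(s(i_{j+1})\ge i_j\), the property above fails for
\(i=i_{j+1}\) and \(t=i_j-1\). Hence \(\max F_{j+1}=i_{j+1}\), and
\[
\max_{l\in F_{j+1}}|a_l|\le\frac1{\psi(i_j)},\qquad
\sum_{l\in F_{j+1}}|a_l|\ge\psi(i_j).
\]
As \(\eta2^{-i_1}\le|a_{i_1}|\le3\), the sets \(F_j\) form a
\(\varphi\)-chain. Lemma \ref{L:flow} now gives
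\[
\sum_{i\in E}a_if(y_i)\le(1+4\eta)\,m_\varphi(a,E)+4+3\eta ,
\]
which proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:2}]
By the theorem of \cite{ag} quoted in the introduction, we may assume that
\(\sum_{i\in F}|a_i|\le C\|\sum_i a_ix_i\|\) for all \(F\in S_\xi\). This
passes to subsequences. Apply Theorem \ref{T:1} with
\(\varphi(t)>Ct2^t/\epsilon\). Let \(\|\sum_i a_iy_i\|=1\) and
\(E\in S_{\xi+1}\). Then \(\sum_{i\in G}|a_i|\le C\min G\) for every
non-empty \(G\subset E\).

Delete the coefficients with \(|a_i|<\epsilon2^{-i}\). Suppose that the
remaining pair has a \(\varphi\)-chain of length \(m\ge3\), and put
\(t=\max F_{m-1}\). Taking \(G=F_{m-2}\cup F_m\), we get
\[
\epsilon2^{-t}\varphi(t)\le\sum_{i\in F_m}|a_i|\le Ct ,
\]
which is impossible. Therefore
\(\|\sum_{i\in E}a_iy_i\|\le\epsilon+6(1+\epsilon)^2\), and this is at most
\(7\) for small \(\epsilon\).
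\end{proof}

\section{Maurey--Rosenthal sequences} \label{S:3}

In this section we construct the sequences which show that the preceding
estimates are optimal. Fix a hereditary family \(\FF\) of pairs with
\(m(\FF)\ge1\).

Let \(\Lambda\) be the set of those \(m\) such that, for every \(\varphi\),
some member of \(\FF\) has a \(\varphi\)-chain of length \(m\). If
\(m(\FF)\) is finite, it belongs to \(\Lambda\). If \(m(\FF)=\infty\), then
\(\Lambda\) is unbounded. Indeed, the last two sets of a chain may be
deleted, so for every \(r\) and \(\varphi\) one of the lengths \(2r\),
\(2r+1\) occurs. Passing to the maximum of two functions, we see that one of
them occurs for all \(\varphi\).

\begin{notation}
A {\em letter} is a quadruple \((F,\epsilon,w,N)\), where \(F\subset\N\) is
finite, \(\epsilon=\pm1\), and \(1\le N\le w\le|F|\) are integers. A
{\em word} is a finite sequence of letters \((F_j,\epsilon_j,w_j,N_j)\) with
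\(F_1<F_2<\cdots\), whose first letter has the form \((\{i\},1,1,1)\).

A word of length \(m\) is {\em \(m\)-good} if there is \((a,E)\in\FF\) such
that \(E\) is the union of the \(F_j\) with \(m-j\) even, and some scalar
multiple of \(a\) equals \(u_1+\dots+u_m\). Here \(u_1=e_i\), and each
\(u_j\) has support \(F_j\) and constant sign \(\epsilon_j\), with
\[
\|u_j\|_\infty\le1/N_j,\qquad w_j\le\|u_j\|_1\le w_j+1 .
\]
By downward induction on the length, a shorter word is called \(m\)-good if
it has \(m\)-good one-letter extensions whose last parameter \(N\) is
arbitrarily large.
\end{notation}

\begin{Lem} \label{L:tree}
For every \(m\in\Lambda\) there is an \(m\)-good word of length one.
\end{Lem}

\begin{proof}
For each word \(\omega\) of length less than \(m\) which is not \(m\)-good,
choose \(N(\omega)\) so that no one-letter extension with \(N\ge N(\omega)\)
is \(m\)-good. Only finitely many words have all their sets in \([1,t]\).
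Let \(\varphi(t)\) be a positive even integer, at least \(2N(\omega)\) for
each such \(\omega\).

Take a \(\varphi\)-chain \(\{i\}<F_2<\dots<F_m\) in a member of \(\FF\), and
divide the coefficients by \(a_i\). In each \(F_j\), \(j\ge2\), keep a part
of constant sign which carries at least half of the \(\ell_1\) norm. Since
\(\FF\) is hereditary, we obtain an \(m\)-good word of length \(m\) with
\(N_j=\varphi(\max F_{j-1})/2\). By the choice of \(\varphi\) and downward
induction, all its initial segments are \(m\)-good.
\end{proof}

\begin{Prop} \label{P:lower}
Let \(0<\eta<1\). There are norms \(\|\cdot\|_{(m)}\), \(m\in\Lambda\), on
\(c_{00}\), in each of which \((e_n)\) is normalized and weakly null, with
the following property. For every \(m\in\Lambda\) and all
\(n_1<n_2<\cdots\) there are \((a,E)\in\FF\) and a scalar \(\lambda\) such
that
\[
\biggl\|\lambda\sum_{i\in E}a_ie_{n_i}\biggr\|_{(m)}\ge m,\qquad
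\sup_{m'\in\Lambda}\biggl\|\lambda\sum_i a_ie_{n_i}\biggr\|_{(m')}
\le1+10\eta .
\]
\end{Prop}

\begin{proof}
Enumerate as \(h_1,h_2,\dots\) all sequences \((m;G_1,\dots,G_j)\), where
\(m\in\Lambda\), \(1\le j\le m\), and \(G_1<\dots<G_j\) are non-empty finite
sets. Do this so that each sequence comes after its initial segments. By
induction on \(r\) we decide whether \(h_r\) is {\em admissible}. If it is,
we attach to it an \(m\)-good word of length \(j\), and also, when \(j<m\),
a {\em next letter} \((F^r,\epsilon^r,w^r,N^r)\).

A sequence \((m;G_1)\) is admissible if \(|G_1|=1\). Its word is a fixed
word given by Lemma \ref{L:tree}, depending only on \(m\). A longer sequence
is admissible if its predecessor \(h_{r'}\) is admissible and
\(|G_j|=|F^{r'}|\). Its word is the word of \(h_{r'}\), followed by the next
letter of \(h_{r'}\). The next letter of \(h_r\) is chosen to extend the
word of \(h_r\) to an \(m\)-good word, with
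\begin{equation} \label{E:lac}
N^r\ge2^r\eta^{-1}\max\bigl(\{1\}\cup\{|F^{r'}|:r'<r\}\bigr).
\end{equation}

Let \(h=(m;G_1,\dots,G_j)\) be admissible, with word
\((F_l,\epsilon_l,w_l,N_l)_{l\le j}\). Put
\[
f_h=\sum_{l\le j}(-1)^{m-l}f_l,\qquad f_1=\one_{G_1},\qquad
f_l=\frac{2\epsilon_l}{w_l}\one_{G_l}\quad(l\ge2).
\]
Let \(K_m\) be the set of all these functionals for the given \(m\), and let
\(\|x\|_{(m)}=\sup_{f\in K_m}|f(x)|\). Then \(\|e_n\|_{(m)}=1\).

Every pointwise limit of members of \(K_m\) is finitely supported. Indeed,
an infinite sequence of distinct admissible \(h\) has a subsequence on
which, for some \(j\ge0\), the first \(j\) sets are constant and
\(\max G_{j+1}\to\infty\). On it, \(|G_{j+1}|\) is constant and the later
sets tend to infinity. Thus \((e_n)\) is a bounded, pointwise null sequence
of continuous functions on the compact pointwise closure of \(K_m\). Hence
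it is weakly null.

Now let \(m\) and \((n_i)\) be given. Build an admissible sequence
\(h=(m;G_1,\dots,G_m)\) by taking \(G_l=\{n_i:i\in F_l\}\) at each step.
This is possible because the \(l\)-th letter is determined by \(m\) and
\(G_1,\dots,G_{l-1}\). The word of \(h\) is \(m\)-good. This provides
\((a,E)\in\FF\) and \(\lambda\) with
\[
x=\lambda\sum_i a_ie_{n_i}=u_1+\dots+u_m ,
\]
where we have moved \(u_l\) from \(F_l\) to \(G_l\). We have \(f_1(u_1)=1\),
and \(2\le f_l(u_l)\le2+2/w_l\) for \(l\ge2\). The sum of these numbers over
the \(l\) with \(m-l\) even is at least \(m\). This proves the first
inequality.

For the second, let \(h'=(m';G_1',\dots)\) be admissible, and write
\(f_{h'}=\sum_l\pm f_l'\). Assign rank \(0\) to \(u_1\) and \(f_1'\). For
\(l\ge2\), assign rank \(r\) to \(u_l\) if \(h_r=(m;G_1,\dots,G_{l-1})\),
and similarly for \(f_l'\). The \(u_l\) have distinct ranks, and so do the
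\(f_l'\). If \(u\) and \(f'\) have different ranks \(r\) and \(r'\), then
\eqref{E:lac} gives
\[
|f'(u)|\le2\eta\,2^{-\max\{r,r'\}} .
\]
Here we use \(\|f'\|_\infty\|u\|_1\) when \(r'>r\), and
\(\|f'\|_1\|u\|_\infty\) when \(r'<r\). All these terms together contribute
at most \(4\eta\sum_{r\ge1}r2^{-r}=8\eta\) to \(|f_{h'}(x)|\).

Consider the terms of equal rank. If \(m'\ne m\) or \(G_1'\ne G_1\), the
only one is \(f_1'(u_1)\), of modulus at most \(1\). Otherwise let \(j\) be
maximal with \(G_l'=G_l\) for \(l\le j\). The terms of equal rank are then
\((-1)^{m-l}f_l(u_l)\) for \(l\le j\), and possibly
\((-1)^{m-j-1}f_{j+1}'(u_{j+1})\). Up to errors \(2/w_l\), the former add up
to \((-1)^{m-j}\). Since \(0\le f_{j+1}'(u_{j+1})\le2+2/w_{j+1}\), the total
has modulus at most \(1+\sum_{l\ge2}2/w_l\le1+2\eta\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2}]
Theorem \ref{T:1} gives \(K(\FF)\le m(\FF)+4\), and Proposition
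\ref{P:sets} gives \(K(\GG)\le m(\GG)\). Proposition \ref{P:lower} gives
\(K(\FF)\ge m/(1+10\eta)\) for all \(m\in\Lambda\) and \(0<\eta<1\). This
proves (2) and (3), the lower bound being trivial when \(m(\FF)=0\).

It remains to treat the case \(m(\FF)=\infty\) of (1). Put
\[
\|x\|=\max\Bigl\{\|x\|_\infty,\ \sup_{m\in\Lambda}m^{-1/2}\|x\|_{(m)}\Bigr\}.
\]
The sequence \((e_n)\) is normalized. It is weakly null, because it is so in
each of the norms involved and \(m^{-1/2}\|e_n\|_{(m)}\to0\) uniformly in
\(n\). By Proposition \ref{P:lower}, the \(\FF\) unconditional constant of
any subsequence is at least \(\sqrt m/(1+10\eta)\) for every
\(m\in\Lambda\). So no subsequence is \(\FF\) unconditional.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:1}]
We compute \(m(\GG)\) by Remark \ref{R:sets}. Suppose that
\(F\in\GG^{[j+1]}\). Since \(\GG^{[j]}\) is spreading, we can skip any
prescribed number of integers after \(F\), and then append a set of any
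prescribed size, obtaining a member of \(\GG^{[j]}\). The skipped integers
serve as the discarded set of a chain. Hence, for every \(\varphi\), there
is a chain of length \(2j\) if \(\emptyset\in\GG^{[j]}\), and one of length
\(2j+1\) if \(\GG^{[j]}\) contains a singleton. This gives the lower bounds.

Let \(k<\infty\), so that \(\GG^{[k+1]}\) is empty. Choose an increasing
\(\varphi\) with the following property: if \(j\le k\), \(F\subset[1,t]\),
\(F<G\), \(|G|\ge\varphi(t)\) and \(F\cup G\in\GG^{[j]}\), then
\(F\in\GG^{[j+1]}\). This is possible since only finitely many \((F,j)\)
occur for each \(t\).

Consider a chain of length \(m\), and let \(H_1<\dots<H_r\) be its kept
sets. Their union is in \(\GG\). Removing them one at a time from the right,
we get \(r-1\le k\) and \(H_1\in\GG^{[r-1]}\). If \(m=2r-1\), this is the
required bound. If \(m=2r\), we can remove \(H_1\) as well. Then
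\(\emptyset\in\GG^{[r]}\), and so \(m\le2k\).
\end{proof}

\section{A space without \(S_2\) unconditional basic sequences} \label{S:4}

This section contains the proof of Theorem \ref{T:3}. The difficulty is that
we may not block a given sequence repeatedly before forming the conditional
vectors. Each of their components has to be a sum of a number of terms
prescribed in advance. We therefore arrange that, on a subsequence of every
normalized block sequence, sums of \(n\) distant terms have norm of order
\(\sqrt n\), and that the norm detects the value of \(n\).

\begin{notation}
For an interval \(I\) and \(x\in c_{00}\), \(Ix\) is the restriction of
\(x\) to \(I\). We write \(x<y\) if \(\supp x<\supp y\). Let
\(\mathbb D=\{16^r:r\ge1\}\). A {\em history} is a sequence
\((k;f_0,\dots,f_j)\), where \(k\in\mathbb D\), \(0\le j<k\), and
\(f_0<\dots<f_j\) are non-zero rational vectors in \(c_{00}\). Fix an
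injection \(\sigma\) from the set of histories into \(\{16^{r^2}:r\ge1\}\),
such that
\[
\sigma(k;f_0,\dots,f_j)>\max\supp f_j .
\]
\end{notation}

Let \(W_t\), \(t\in\N\), and \(P_n\), \(Q_n\), \(n\in\mathbb D\), be the
smallest subsets of \(c_{00}\) which satisfy the following rules.
\begin{enumerate}
\item \(W_t\) contains all \(\pm e_i^*\). It also contains every finite sum
\(\sum_{n\ge t}(\alpha_nf_n+\beta_nh_n)\) with \(f_n\in P_n\),
\(h_n\in Q_n\) and rational coefficients such that
\(\sum_n(|\alpha_n|^{4/3}+|\beta_n|^{4/3})\le1\).
\item \(P_n\) contains \(n^{-1/2}\sum_{l\le d}I_lg_l\), whenever \(d\le n\),
\(I_1<\dots<I_d\) are intervals, and \(g_l\in W_{\min I_l}\).
\item \(Q_k\) contains \(\pm k^{-1/4}I(f_1+\dots+f_d)\), whenever \(I\) is
an interval, \(d\le k\), and \(f_0<f_1<\dots<f_d\) are non-zero rational
vectors with \(f_j\in P_{n_j}\) for \(1\le j\le d\). Here
\(n_j=\sigma(k;f_0,\dots,f_{j-1})\) is called the {\em size} of \(f_j\).
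\end{enumerate}
Put
\[
p_n(x)=\sup_{f\in P_n}f(x),\qquad q_n(x)=\sup_{h\in Q_n}h(x),\qquad
|x|_t=\sup_{g\in W_t}g(x).
\]
The {\em profile} of \(x\) is \(\pi(x)=(p_n(x),q_n(x))_{n\in\mathbb D}\). We
regard it as an element of \(\ell_4\) over two copies of \(\mathbb D\),
ordered coordinatewise. Then
\[
|x|_t=\max\bigl\{\|x\|_\infty,\ \|\pi(x)\one_{[t,\infty)}\|_4\bigr\}.
\]
Let \(\rho=(n^{-1/2},n^{-1/4})_{n\in\mathbb D}\). We have
\(\|\rho\|_4^4=\frac1{255}+\frac1{15}\), so \(\|\rho\|_4<\frac23\).

By induction, all the sets above are symmetric, consist of rational vectors,
and are closed under restriction to intervals. Induction also gives
\(\pi(e_i)\le\rho\). We let \(\XX\) be the completion of \(c_{00}\) under
\(\|x\|=|x|_1\). Then \((e_i)\) is a normalized bimonotone basis of \(\XX\).

Two observations will be used repeatedly. Let \(s=\min\supp x\).

{\boldmath\(O1\)}: \(p_n(x)\) is the supremum of
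\(n^{-1/2}\sum_{l\le d}|I_lx|_{\min I_l}\), over \(d\le n\) and intervals
\(I_1<\dots<I_d\) which meet \(\supp x\). The first term of the sum is at
most \(\|x\|\), and \(\min I_l>s\) for \(l\ge2\).

{\boldmath\(O2\)}: In rule (3), let \(j_0\) be the least \(j\ge1\) such that
\(\supp If_j\) meets \(\supp x\). Then \(|f_{j_0}(Ix)|\le\|x\|\), and
\(n_j>s\) for \(j>j_0\). The terms with \(j>j_0\) form another member of
\(Q_k\), obtained by shortening \(I\).

\begin{Lem} \label{L:low}
Every normalized block sequence in \(\XX\) has a subsequence \((y_i)\) with
the following property, for some \(\delta>0\). If \(|F|=n\in\mathbb D\),
there is \(f\in P_n\), supported in the union of the intervals spanned by
the supports of the \(y_i\), \(i\in F\), such that
\(f(y_i)\ge\delta n^{-1/2}\) for all \(i\in F\).
\end{Lem}

\begin{proof}
Let \((y_i)\) be the given sequence. We claim that
\(\inf_t\limsup_i|y_i|_t>0\). If not, then \(|y_i|_{s_i}\to0\), where
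\(s_i=\min\supp y_i\). By \(O1\) and \(O2\),
\[
p_n(y_i)\le n^{-1/2}(1+n|y_i|_{s_i}),\qquad
q_n(y_i)\le n^{-1/4}(1+n|y_i|_{s_i}).
\]
Hence \(1\le\|\rho\|_4+\limsup_i|y_i|_t\) for every \(t\), a contradiction.

So we can pass to a subsequence with \(|y_i|_{t_i}>\delta\), where \(t_1=1\)
and \(t_i=\max\supp y_{i-1}+1\). Choose \(g_i\in W_{t_i}\), supported in the
interval spanned by \(\supp y_i\), with \(g_i(y_i)>\delta\). Rule (2), with
the intervals \([t_i,\max\supp y_i]\), shows that
\(f=n^{-1/2}\sum_{i\in F}g_i\) belongs to \(P_n\).
\end{proof}

The next lemma says that, apart from a multiple of \(\rho\), the profile of
a sum of \(n\) terms is concentrated near the index \(n\).

\begin{Lem} \label{L:up}
Every normalized block sequence in \(\XX\) has a subsequence \((y_i)\) for
which there is a non-negative \(c=(c_\lambda)\in\ell_4(16^{\mathbb Z})\)
with the following property. Let \(n\in\mathbb D\) and \(|F|=n\), and let
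\(\min F\) be sufficiently large in terms of \(n\). Then
\(x=n^{-1/2}\sum_{i\in F}y_i\) satisfies
\begin{equation} \label{E:prof}
\pi(x)\le\|x\|\rho+(c_{N/n},0)_{N\in\mathbb D}+w,
\qquad\text{where } \|w\|_4\le2n^{-1/4}.
\end{equation}
Consequently \(\|x\|\le3(\|c\|_4+1)\).
\end{Lem}

\begin{proof}
By a gliding hump argument, we may assume that \(\pi(y_i)\) converges
coordinatewise to some \(b=(b_N,b_N')_N\) with \(\|b\|_4\le1\), and that
\begin{equation} \label{E:hump}
\pi(y_i)\le b+\pi(y_i)\one_{T_i}+w_i,\qquad\|w_i\|_4\to0 ,
\end{equation}
where \(T_1<T_2<\cdots\) are finite subsets of \(\mathbb D\).

Let \(k\in\mathbb D\) and \(\eta>0\). Call \(i<i'\) {\em \((k,\eta)\)-linked}
if there is a history \(H=(k;f_0,\dots,f_j)\) such that
\(p_{\sigma(H)}(y_{i'})\ge\eta\), and \(\sigma(H')\in T_i\) for some proper
initial segment \(H'\) of \(H\). As \(\sigma\) is injective, at most
\(\eta^{-4}\) histories satisfy the first condition for a given \(i'\). So
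\(i'\) is linked to at most \(k\eta^{-4}\) smaller indices, and no infinite
set is pairwise linked. By Ramsey's theorem and diagonalization, we may
assume that for each \(k\) and \(\eta\), no two sufficiently large indices
are \((k,\eta)\)-linked.

Fix \(n\), and put \(y=\sum_{i\in F}y_i\) and \(s=\min\supp y\). Below,
\(o(1)\) refers to \(\min F\to\infty\), with \(n\) and \(N\) fixed. By
\eqref{E:hump}, for \(J\subset F\) and uniformly in \(t\),
\begin{equation} \label{E:tail}
\biggl|\sum_{i\in J}y_i\biggr|_t\le
|J|^{1/4}+n\|b\one_{[t,\infty)}\|_4+o(1).
\end{equation}

{\em The seminorms \(p_N\), \(N\le n\).} Let \(I_1<\dots<I_d\), \(d\le N\),
be as in \(O1\). Suppose that \(I_l\) meets the supports of \(r_l\) of the
\(y_i\), \(i\in F\). Then \(\sum_l r_l\le n+N\le2n\). By \eqref{E:tail} with
\(t=s\), the \(l\)-th term is at most \(r_l^{1/4}+o(1)\) when \(l\ge2\).
H\"older's inequality gives \(\sum_l r_l^{1/4}\le N^{3/4}(2n)^{1/4}\). Thus
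\[
p_N(x)\le N^{-1/2}\|x\|+2(N/n)^{1/4}+o(1).
\]

{\em The seminorms \(p_N\), \(N>n\).} Suppose that \(\supp y_i\) meets
\(N_i\) of the intervals, so that \(\sum_iN_i\le2N\). If \(N_i\ge1\), let
\(M_i\) be the least element of \(\mathbb D\) with \(M_i\ge N_i\). Then
\(M_i\le\min\{N,16N_i\}\), and
\[
\sum_l|I_ly_i|_{\min I_l}\le M_i^{1/2}p_{M_i}(y_i).
\]
At most \(\min\{n,32N/M\}\) indices \(i\) have \(M_i=M\). With
\(\kappa(\lambda)=\min\{\lambda,1/\lambda\}^{1/2}\), we obtain
\[
p_N(x)\le32\sum_{M\in\mathbb D}b_M\,\kappa\Bigl(\frac N{nM}\Bigr)+o(1).
\]
Accordingly, put \(c_\lambda=2\lambda^{1/4}\) for \(\lambda\le1\), and
\(c_\lambda=32\sum_Mb_M\kappa(\lambda/M)\) for \(\lambda>1\). Since
\(\kappa\) is summable over \(16^{\mathbb Z}\), Young's inequality gives
\(c\in\ell_4\).

{\em The seminorms \(q_N\).} Fix \(\eta>0\). Consider a member of \(Q_N\),
and its terms \(f_j\), \(j>j_0\), as in \(O2\). Their sizes exceed \(s\). So
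for \(\min F\) large, \eqref{E:hump} shows that \(|f_j(Iy_i)|\ge\eta\)
forces \(n_j\in T_i\). Suppose that this inequality holds for both \((j,i)\)
and \((j',i')\), with \(i<i'\). Then \(j\le j'\) by the order of the
supports, and \(j\ne j'\) since \(T_i\cap T_{i'}=\emptyset\). The history
\((N;f_0,\dots,f_{j'-1})\) then links \(i\) and \(i'\), which is impossible.
Hence all terms of modulus at least \(\eta\) involve the same \(i\), and
\[
q_N(y)\le N^{-1/4}\|y\|+\max_{i\in F}q_N(y_i)+Nn\eta .
\]
As \(\eta\) is arbitrary, \(q_N(x)\le N^{-1/4}\|x\|+n^{-1/2}b_N'+o(1)\).

Finally, choose \(t\) with \(n\|b\one_{[t,\infty)}\|_4\le\frac12\). Use the
three estimates for the finitely many \(N<t\), and use \eqref{E:tail} for
the rest of the profile. We obtain \eqref{E:prof}, because for \(\min F\)
large
\[
\|w\|_4\le n^{-1/2}\bigl(1+n^{1/4}+\tfrac12+o(1)\bigr)\le2n^{-1/4}.
\]
The last assertion follows from \(\|\rho\|_4<\frac23\) and
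\(\|x\|_\infty\le1\).
\end{proof}

\begin{Prop} \label{P:cond}
Every normalized block sequence in \(\XX\) has a subsequence \((y_i)\) with
the following property, for some constant \(C\). Let \(k\in\mathbb D\). For
\(j=1,\dots,k\) one can specify integers \(n_j\) and \(r_j\), depending only
on \(k\) and \(F_1,\dots,F_{j-1}\), so that for any sets \(F_1<\dots<F_k\)
with \(|F_j|=n_j\) and \(\min F_j\ge r_j\), there are
\(x_j\in\operatorname{span}\{y_i:i\in F_j\}\) with
\[
\biggl\|\sum_{j=1}^kx_j\biggr\|\ge k^{3/4},\qquad
\biggl\|\sum_{j=1}^k(-1)^jx_j\biggr\|\le Ck^{1/2}.
\]
\end{Prop}

\begin{proof}
Let \((y_i)\) satisfy Lemmas \ref{L:low} and \ref{L:up}. Fix \(k\), take an
integer \(\tau>k^4\), and put \(f_0=e_\tau^*\). Given
\(f_0<\dots<f_{j-1}\), put \(n_j=\sigma(k;f_0,\dots,f_{j-1})\), so that
\(n_j>\tau\). Choose \(r_j\) so large that Lemma \ref{L:up} applies, that
\(f_{j-1}<y_{r_j}\), and that \(\min\supp y_{r_j}\ge\tau n_j\). Given
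\(F_j\), let \(f_j\in P_{n_j}\) be provided by Lemma \ref{L:low}. Choose
\(0<\gamma_j\le1/\delta\) so that
\[
x_j=\gamma_jn_j^{-1/2}\sum_{i\in F_j}y_i
\quad\text{satisfies}\quad f_j(x_j)=1 .
\]
Since \(k^{-1/4}\sum_{j=1}^kf_j\in Q_k\), the first inequality holds.

In the rest of the proof, \(o(1)\) refers to \(\tau\to\infty\) with \(k\)
fixed, uniformly in the choices made. The constants \(C_1\), \(C_2\) depend
only on \(\delta\) and \(c\). By Lemma \ref{L:up} we have
\(\|x_j\|\le C_1\), \(\|x_j\|_\infty=o(1)\), and
\[
\pi(x_j)\le C_1\bigl(\rho+(c_{N/n_j},0)_N\bigr)+w_j,\qquad\|w_j\|_4=o(1).
\]
The \(n_j\) are distinct. For two distinct values of \(\sigma\) exceeding
\(\tau\), the ratio of the larger to the smaller tends to infinity with
\(\tau\). Also \(k\|\rho\one_{[k^4,\infty)}\|_4\le2\). Writing
\(s_j=\min\supp x_j\), we deduce the following.
\begin{enumerate}
\item[(A)] \(\bigl|\sum_{j\in J}(-1)^jx_j\bigr|_{k^4}\le C_2|J|^{1/4}\) for
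all \(J\), if \(\tau\) is large.
\item[(B)] \(|x_j|_{s_j}=o(1)\), because \(s_j\ge\tau n_j\).
\item[(C)] \(p_N(x_j)=o(1)\), uniformly over the values \(N>\tau\) of
\(\sigma\) other than \(n_j\).
\end{enumerate}
Put \(u=\sum_j(-1)^jx_j\). In view of (A), it remains to estimate \(p_N(u)\)
and \(q_N(u)\) for \(N<k^4\).

Let \(I_1<\dots<I_d\), \(d\le N\), be as in \(O1\). For \(l\ge2\) put
\(J_l=\{j:s_j\in I_l\}\). At most one \(x_j\) with \(j\notin J_l\) has
support meeting \(I_l\), and for it \(s_j<\min I_l\). So (A) and (B) give
\[
|I_lu|_{\min I_l}\le C_2|J_l|^{1/4}+o(1).
\]
The sets \(J_l\) are disjoint, and at most \(\min\{N,k\}\) of them are
non-empty. By H\"older's inequality,
\begin{equation} \label{E:p}
p_N(u)\le N^{-1/2}\|u\|+
C_2k^{1/2}\min\bigl\{(N/k)^{1/4},(k/N)^{1/2}\bigr\}+o(1).
\end{equation}

Next consider \(\pm N^{-1/4}I(f_1'+\dots+f_d')\in Q_N\), with sizes
\(n_l'\). By \(O2\), at a cost of \(N^{-1/4}\|u\|\) we may shorten \(I\) so
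that \(n_l'>\tau\) whenever \(\supp If_l'\) meets \(\supp u\). By (C), the
terms \(f_l'(Ix_j)\) with \(n_l'\ne n_j\) contribute \(o(1)\) in total.

If \(n_l'=n_j\), the injectivity of \(\sigma\) gives \(N=k\), \(l=j\), and
\(f_i'=f_i\) for all \(i<j\). If there are such terms, let \(j_1\) be the
largest such \(j\). They contribute
\[
\sum_{j<j_1}(-1)^jf_j(Ix_j)+(-1)^{j_1}f_{j_1}'(Ix_{j_1}).
\]
The indices \(j<j_1\) with \(\supp x_j\subset I\) are consecutive, and for
them \(f_j(Ix_j)=1\). At most three other terms are non-zero. Hence
\begin{equation} \label{E:q}
q_N(u)\le N^{-1/4}\bigl(\|u\|+1+3C_1\bigr)+o(1).
\end{equation}

The minimum in \eqref{E:p}, as a function of \(N\in\mathbb D\), has
\(\ell_4\) norm at most \(2\). Combining \eqref{E:p}, \eqref{E:q} and (A),
we get
\[
\|u\|\le\tfrac23\bigl(\|u\|+1+3C_1\bigr)+2C_2k^{1/2}+C_2k^{1/4}+o(1).
\]
For \(\tau\) large this yields \(\|u\|\le Ck^{1/2}\), with \(C\) independent
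of \(k\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:3}]
By Lemma \ref{L:up}, no functional is bounded below by a positive number on
a normalized block sequence. So the basis of \(\XX\) is shrinking. By Lemma
\ref{L:low}, every semi-normalized block sequence has unbounded partial
sums. So the basis is boundedly complete. By James' theorem, \(\XX\) is
reflexive.

Corollary \ref{C:1} shows that (4) implies (1). By Rosenthal's theorem
\cite{r}, every Banach space contains either \(\ell_1\) or a normalized
weakly null sequence. Hence (1) implies (2), and clearly (2) implies (3).

Suppose that \(k(\GG)=\infty\), and let \((z_i)\) be a basic sequence in
\(\XX\), which we may take to be normalized. Pass to a subsequence which
converges coordinatewise, and apply a gliding hump argument to its
differences. We find \(l_1<l_2<\cdots\) such that
\((z_{l_{2i}}-z_{l_{2i-1}})_i\), after normalization, is equivalent to a
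normalized block sequence \((y_i)\). We may assume that \((y_i)\) satisfies
Proposition \ref{P:cond}. For finite \(F\) put
\(\widetilde F=\{l_{2i-1},l_{2i}:i\in F\}\).

Fix \(k\in\mathbb D\), and recall that \(\emptyset\in\GG^{[k]}\). We choose
\(F_1<\dots<F_k\) as in Proposition \ref{P:cond}, in such a way that
\[
\widetilde F_1\cup\dots\cup\widetilde F_j\in\GG^{[k-j]},\qquad j\le k .
\]
This is possible: at step \(j\), some set of \(2n_j\) integers can be
appended, and since \(\GG^{[k-j]}\) is spreading, so can every sufficiently
distant set of that size.

The union \(E\) of the \(\widetilde F_j\) with \(j\) even belongs to
\(\GG\). Under the equivalence above, the coordinate projection onto \(E\)
sends \(\sum_j(-1)^jx_j\) to
\[
\sum_{j\text{ even}}x_j=
\frac12\Bigl(\sum_jx_j+\sum_j(-1)^jx_j\Bigr).
\]
The first vector has norm at most \(Ck^{1/2}\), and the second has norm at
least \((k^{3/4}-Ck^{1/2})/2\). As \(k\in\mathbb D\) is arbitrary, \((z_i)\)
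is not \(\GG\) unconditional. Thus (3) implies (4).
\end{proof}

\end{document}
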